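\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\overline{H}}
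\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Minimal Auslander-Gorenstein algebras from any algebra]{Minimal Auslander-Gorenstein algebras of any dimension from any algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16E10; Secondary 16E45, 16E65}
\keywords{Dominant dimension, minimal Auslander-Gorenstein algebra, precluster tilting, Yamagata's conjecture, periodic module}

\begin{abstract}
We show that, over any field and for any positive integer $d$, every finite dimensional algebra is obtained by deleting a single vertex from an algebra whose self-injective and dominant dimensions both equal $d+1$.
In terms of modules, every finite dimensional algebra is the stable endomorphism algebra of a $d$-precluster-tilting module over a local self-injective algebra.
We also construct, for each $d$, a gendo-symmetric algebra with two simple modules whose self-injective and dominant dimensions equal $d+1$.
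Hence Yamagata's conjecture, which bounds the dominant dimension in terms of the number of simple modules, fails for Iwanaga-Gorenstein algebras, although the Nakayama conjecture holds for them. It fails with the smallest possible number of simple modules.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of \emph{minimal Auslander-Gorenstein algebras}, that is, finite dimensional algebras $\Gamma$ with
\[
\idim \Gamma_\Gamma=\idim {}_\Gamma\Gamma=\domdim\Gamma=d+1
\]
for an integer $d\geq 1$. To record the integer, we call $\Gamma$ \emph{$d$-Auslander-Gorenstein}.
Iyama and Solberg \cite{IS} identified these algebras with the endomorphism algebras of non-projective $d$-precluster-tilting modules; see also \cite{CK}.
If $e\Gamma$ is an additive generator of the projective-injective $\Gamma$-modules, then the module in question lives over the \emph{base algebra} $e\Gamma e$. When the base algebra is self-injective, its stable endomorphism algebra is $\Gamma/\Gamma e\Gamma$.

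We start from the work of Chan, Iyama and Marczinzik \cite{CIM1}, who produce such algebras from a given algebra $A$ by replication.
The $m$-th replicated algebra $A^{(m)}$ has $A$ as an idempotent quotient, and it has $m+1$ times as many simple modules as $A$.
For Serre-formal $A$, they prove that some $A^{(m)}$ is minimal Auslander-Gorenstein precisely when $A$ is twisted fractionally Calabi-Yau. The dimensions which occur then form an arithmetic progression and grow linearly with $m$.
A version for all algebras of finite global dimension is given in \cite{CIM2}.

So replication needs a very special input, it reaches only certain dimensions, and it needs more simple modules to reach higher dimensions.
Our first result says that none of these three restrictions is inherent in the notion.

\begin{theorem}\label{first main}
Let $A$ be a non-zero finite dimensional algebra over any field, and let $d\geq 1$.
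Then there are a ring-indecomposable $d$-Auslander-Gorenstein algebra $\Gamma$ and a primitive idempotent $e\in\Gamma$ such that
\[
\Gamma/\Gamma e\Gamma\cong A,
\]
and $e\Gamma$ is the only indecomposable projective-injective $\Gamma$-module.
In particular, $\Gamma$ has exactly one simple module more than $A$.
\end{theorem}

One can also prescribe the action of the higher Auslander-Reiten translate: it may be made to permute the simple $A$-modules like any given automorphism of $A$ (Theorem \ref{thm-module}).

The third restriction was expected to be unavoidable.
Yamagata \cite{Yam} conjectured that the dominant dimension of a non-self-injective algebra is bounded by a function of its number $s$ of simple modules. This strengthens the Nakayama conjecture, which only asks for finiteness.
Marczinzik \cite{Mar1} proved the optimal bound $2s-2$ for monomial algebras.
The Nakayama conjecture, and with it Yamagata's, was recently disproved over certain fields of characteristic two \cite{OAI}.
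However, a counterexample to the Nakayama conjecture always has infinite self-injective dimension.
For a non-self-injective Iwanaga-Gorenstein algebra the dominant dimension is automatically finite, and the existence of a uniform bound is a separate question.

The case where $A$ is the ground field in Theorem \ref{first main} already answers this question.
The answer is the same for gendo-symmetric algebras \cite{FK}, the endomorphism algebras of generators over symmetric algebras, for which the conjecture was studied in \cite{Mar2}.

\begin{theorem}\label{second main}
Over any field and for any $d\geq1$, there are a local symmetric algebra $\Lambda$ and a cyclic non-projective $\Lambda$-module $Y$ with
\[
\Omega^{d+1}Y\cong Y\quad\text{and}\quad \Ext^i_\Lambda(Y,Y)=0\ \text{ for } 0<i<d.
\]
The algebra $\End_\Lambda(\Lambda\oplus Y)$ is gendo-symmetric and $d$-Auslander-Gorenstein, and it has two simple modules.
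\end{theorem}

\begin{corollary}\label{cor-Yamagata}
Over every field, Yamagata's conjecture fails for minimal Auslander-Gorenstein algebras with two simple modules.
\end{corollary}

The number two cannot be lowered, since a local algebra of positive dominant dimension is self-injective.
Theorem \ref{second main} is also in contrast with the case of local Hopf algebras, over which every non-projective module has a non-zero first self-extension group \cite{Mar2}.
A $2$-cluster-tilting module over a local algebra was found by Marczinzik and Owens \cite{MO}.
We do not settle Yamagata's conjecture for higher Auslander algebras, that is, for minimal Auslander-Gorenstein algebras of finite global dimension; see Subsection \ref{subsec-remarks}.

Let us describe the method.
Modules of arbitrary period $r$ over local algebras go back to Schulz \cite{Sch} and Gasharov--Peeva \cite{GP}. In their examples, each syzygy is a twist of the previous one.
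These modules move in one-parameter families, and this forces a self-extension in degree one.
We generalise Schulz's example so that its input is a dg algebra with an automorphism of order $r$. The self-extensions of the resulting module are then given by the cohomology of a dg algebra, \emph{with degrees read modulo $r$}.
An Euler characteristic argument shows that a class of odd degree is always present.
The main point is that this class can be put in any odd degree $n\geq 3$, and it does no harm when $n\equiv-1$ modulo $r$.

Three ingredients are borrowed.
The placement of the odd class is modelled on the fact that Wall's finiteness obstruction \cite{Wal} vanishes after taking a product with an odd sphere \cite{Ger}.
The twisting of the multiplication is that of Zhang \cite{Zha}.
Induction to a trivial extension as a way of transporting the vanishing of $\Ext$ is used, for instance, by Enomoto and Marczinzik \cite{EM}.
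We give direct proofs of what we need from all three.

The paper is organised as follows.
Section \ref{sec-prelim} recalls how minimal Auslander-Gorenstein algebras arise from modules over self-injective algebras.
In Section \ref{sec-data} we define the input, which we call a cyclic datum, and construct the examples we need.
In Section \ref{sec-modules} we attach a periodic module over a self-injective algebra to each cyclic datum and compute its self-extensions.
Theorems \ref{first main} and \ref{second main} are proved in Section \ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

We work over an arbitrary field $K$, and write $\otimes=\otimes_K$ and $D=\Hom_K(-,K)$.
Unless stated otherwise, algebras are finite dimensional and modules are finite dimensional right modules.
Maps are composed from right to left.
We write $\Omega$, $\tau$ and $\nu$ for the syzygy, the Auslander-Reiten translate and the Nakayama functor, and we put $\tau_d:=\tau\Omega^{d-1}$.
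The quotient of $\End_\Lambda(Y)$ by the maps which factor through a projective module is denoted by $\uEnd_\Lambda(Y)$.

Let $0\to\Gamma\to I^0\to I^1\to\cdots$ be the minimal injective coresolution of an algebra $\Gamma$.
The \emph{dominant dimension} $\domdim\Gamma$ is the infimum of those $i$ for which $I^i$ is not projective.
By M\"uller \cite{Mue}, it is the same for $\Gamma$ and $\Gamma^{\op}$, and every generator-cogenerator $M$ over an algebra $\Lambda$ satisfies
\begin{equation}\label{eq-Mueller}
\domdim\End_\Lambda(M)=1+\inf\{i\geq1\mid \Ext^i_\Lambda(M,M)\neq0\}.
\end{equation}

The hypotheses of the next proposition say that $P\oplus Y$ is a $d$-precluster-tilting module.
The proposition is a special case of \cite[Theorem 4.5]{IS}; we include the short argument.

\begin{proposition}\label{prop-IS}
Let $\Lambda$ be a self-injective algebra, $P$ a projective generator, and $d\geq 1$.
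Let $Y\neq0$ be a module without non-zero projective summands such that
\[
\tau_dY\cong Y\quad\text{and}\quad\Ext^i_\Lambda(Y,Y)=0\ \text{ for }0<i<d.
\]
Put $\Gamma:=\End_\Lambda(P\oplus Y)$, and let $e\in\Gamma$ be the projection onto $P$.
Then $\Gamma$ is $d$-Auslander-Gorenstein, its projective-injective modules are those in $\add e\Gamma$, and $\Gamma/\Gamma e\Gamma\cong\uEnd_\Lambda(Y)$.
\end{proposition}

\begin{proof}
Put $M:=P\oplus Y$.
The existence of almost split sequences gives
\[
\Ext^d_\Lambda(Y,Y)\cong\Ext^1_\Lambda(\Omega^{d-1}Y,\tau\Omega^{d-1}Y)\neq0.
\]
So $\domdim\Gamma=d+1$ by \eqref{eq-Mueller}. In particular, both self-injective dimensions are at least $d+1$.

We have $D\Gamma=D\Hom_\Lambda(P,M)\oplus D\Hom_\Lambda(Y,M)$, and the first summand is the projective module $\Hom_\Lambda(M,\nu P)$.
A minimal projective presentation $P_1\to P_0\to Y\to 0$ yields an exact sequence
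\[
0\to\Hom_\Lambda(M,\tau Y)\to\Hom_\Lambda(M,\nu P_1)\to\Hom_\Lambda(M,\nu P_0)\to D\Hom_\Lambda(Y,M)\to0.
\]
Since $\tau$ and $\Omega$ are commuting auto-equivalences of the stable category, we have $\tau Y\cong\Omega^{-(d-1)}Y$.
So there is an exact sequence
\[
0\to Y\to J^0\to\cdots\to J^{d-2}\to\tau Y\to0
\]
with all $J^i\in\add P$; for $d=1$ it is an isomorphism $Y\cong\tau Y$.
It stays exact under $\Hom_\Lambda(M,-)$, because $\Ext_\Lambda^i(M,Y)=0$ for $0<i<d$.
Hence $\pdim\Hom_\Lambda(M,\tau Y)\leq d-1$, and $\idim{}_\Gamma\Gamma=\pdim (D\Gamma)_\Gamma\leq d+1$.
The $\Lambda^{\op}$-module $DY$ satisfies the same hypotheses as $Y$, which gives the bound on the other side.

For $X\in\add M$, the module $\Hom_\Lambda(M,X)$ is injective if $X$ is injective, as we saw above.
Conversely, if $\Hom_\Lambda(M,X)$ is injective, then the injective envelope of $X$ splits, since $\Hom_\Lambda(M,-)$ is left exact and fully faithful on $\add M$.
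This identifies the projective-injective $\Gamma$-modules.
Finally, $\Gamma e\Gamma$ consists of the endomorphisms of $M$ which factor through $\add P$.
\end{proof}

\section{Cyclic data}\label{sec-data}

\subsection{Definition and a first example}
All our dg algebras $E=\bigoplus_{m\geq0}E^m$ are non-negatively graded, with a differential $\partial$ of degree one.
The degree of a homogeneous element $a$ is written $|a|$.
Recall that $\omega\in E^1$ is a \emph{Maurer-Cartan element} if $\partial\omega+\omega^2=0$.

Suppose that $\omega$ is a Maurer-Cartan element and that $\sigma$ is an automorphism of the dg algebra $E$.
For $i,j\in\Z$, put
\[
\omega_i:=\sigma^i(\omega)\quad\text{and}\quad \partial_{i,j}(a):=\partial a+\omega_ia-(-1)^{|a|}a\omega_j .
\]
The Maurer-Cartan equation gives $\partial_{i,j}^2=0$, and clearly $\sigma\partial_{i,j}=\partial_{i+1,j+1}\sigma$.
We denote the complex $(E,\partial_{i,j})$ by $E(i,j)$.

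\begin{definition}
Let $r\geq2$. We call $(E,\sigma,\omega)$ an \emph{$r$-cyclic datum} if $E$ is non-zero and finite dimensional, $\sigma^r=\mathrm{id}$, and $E(i,j)$ is acyclic whenever $i\not\equiv j$ modulo $r$.
Its \emph{cohomology} and its \emph{folded cohomology} are
\[
H^m:=H^m(E(0,0))\quad\text{and}\quad \Hb^{\,i}:=\bigoplus_{m\equiv i\ (\mathrm{mod}\ r)}H^m \qquad (m,i\in\Z).
\]
\end{definition}

\begin{example}\label{eg-Schulz}
Suppose that $q\in K^\times$ has order $r$. Let $E=K[\omega]/(\omega^2)$ with $\partial=0$ and $\sigma(\omega)=q\omega$.
Then $\partial_{i,j}(1)=(q^i-q^j)\omega$, so this is an $r$-cyclic datum with $H^0=H^1=K$.
The construction of Subsection \ref{subsec-twist} turns it into a quantum exterior algebra and a periodic module of the kind considered in \cite{Sch}.
\end{example}

Since $E(0,1)$ is acyclic, the Euler characteristic of a cyclic datum is zero.
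So if $H^0\neq0$, there must be cohomology in an odd degree.

\subsection{Cyclic data with the cohomology of an odd sphere}
We now show that the odd class of Example \ref{eg-Schulz} can be moved to any higher odd degree. No root of unity is needed for this.

\begin{proposition}\label{prop-sphere}
Let $r\geq2$, and let $n\geq3$ be odd.
There is an $r$-cyclic datum $(B,\sigma,\omega)$ with $B^0=K$ such that $H^0=H^n=K$ and $H^m=0$ for $m\notin\{0,n\}$.
\end{proposition}

We begin with an infinite dimensional dg algebra. In this subsection, the indices $i,j,l$ lie in $\Z/r\Z$, and $[i=j]$ stands for $1$ if $i=j$ and for $0$ otherwise.
Let $F$ be the free algebra on generators $\omega_i$ of degree one, with
\[
\partial\omega_i:=-\omega_i^2\quad\text{and}\quad\sigma(\omega_i):=\omega_{i+1}.
\]

\begin{lemma}\label{lem-free}
The complex $F(i,j)$ has no cohomology in positive degrees, and $\dim H^0(F(i,j))=[i=j]$.
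\end{lemma}

\begin{proof}
Regard $\omega_i$ as the $i$-th coordinate function on the product algebra $K^r$. This identifies $F^m$ with $\Hom_K((K^r)^{\otimes m},K)$, and $\partial\omega_i$ with the function $a\otimes b\mapsto-\omega_i(ab)$.
For $g\in F^m$, the Leibniz rule gives
\begin{align*}
(\partial_{i,j}g)(a_1,\dots,a_{m+1})={}&\omega_i(a_1)g(a_2,\dots,a_{m+1})+\sum_{h=1}^m(-1)^hg(\dots,a_ha_{h+1},\dots)\\
&+(-1)^{m+1}g(a_1,\dots,a_m)\omega_j(a_{m+1}).
\end{align*}
So $F(i,j)$ is the Hochschild cochain complex of $K^r$ with coefficients in a one-dimensional bimodule.
As $K^r$ is separable, the cohomology vanishes in positive degrees.
The statement in degree zero follows from $\partial_{i,j}(1)=\omega_i-\omega_j$.
\end{proof}

Truncating $F$ above degree $n$ creates a large cohomology group in degree $n$ for every pair $(i,j)$.
We remove all but one dimension of it for $i=j$, and all of it for $i\neq j$, by adding elements in degrees $n-1$ and $n$.

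\begin{proof}[Proof of Proposition \ref{prop-sphere}]
Put $V:=F^n$, $V_{i,j}:=\partial_{i,j}(F^{n-1})\subseteq V$ and $c:=\sum_{m=0}^{n-1}(-1)^mr^m$.
Since $n-1$ is even, Lemma \ref{lem-free} gives
\begin{equation}\label{eq-rank}
\dim V_{i,j}=c-[i=j].
\end{equation}
Let $Z:=K^c$. For each $j$, choose a linear map $\mu_{0,j}:V\to Z$ which is injective on $V_{0,j}$, and define $\mu_{i,j}:=\mu_{0,j-i}\,\sigma^{-i}$.
As $V_{i,j}=\sigma^i(V_{0,j-i})$, we have
\begin{equation}\label{eq-mu}
\mu_{i,j}\text{ is injective on }V_{i,j},\qquad \mu_{i+1,j+1}\,\sigma=\mu_{i,j}.
\end{equation}

\emph{The dg algebra.}
Write the elements of $V^r$ as families $(v_l)_{l\in\Z/r\Z}$.
Place $U:=V\oplus V^r$ in degree $n-1$ and $W:=V^r\oplus Z$ in degree $n$.
For $u=(v,(v_l)_l)\in U$, define elements of $W$ by
\[
\omega_i\,u:=\big((-[l=i]\,v)_l,\ 0\big),\qquad u\,\omega_j:=\Big(0,\ \sum_l\mu_{l,j}(v_l)\Big),
\]
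and let all $\omega_i$ annihilate $W$ on both sides.
Any two successive actions of generators give zero, so this makes $U\oplus W$ a graded bimodule over $F/F^{>n}$.
Let
\[
B:=(F/F^{>n})\oplus U\oplus W
\]
be the split square-zero extension.
Thus $B^m=F^m$ for $m\leq n-2$, $B^{n-1}=F^{n-1}\oplus U$ and $B^n=V\oplus V^r\oplus Z$.
Extend the differential of $F/F^{>n}$ to $B$ by $\partial W:=0$ and
\[
\partial u:=(v,(v_l)_l,0)\in B^n\qquad\text{for }u=(v,(v_l)_l)\in U.
\]
Since $B^{n+1}=0$, we have $\partial^2=0$.
The Leibniz rule has to be checked only for a product of an element of $U\oplus W$ and an element of positive degree. In that case all of its terms have degree greater than $n$, so they vanish.
Hence $B$ is a dg algebra, and $\omega:=\omega_0$ is a Maurer-Cartan element.

\emph{The automorphism.}
Let $\sigma$ act on $V^r$ by $(v_l)_l\mapsto(\sigma v_{l-1})_l$ and trivially on $Z$.
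Together with the given action on $F$ and $V$, this defines a linear automorphism $\sigma$ of $B$ which commutes with $\partial$ and satisfies $\sigma^r=\mathrm{id}$.
We have $\sigma(\omega_iu)=\omega_{i+1}\sigma(u)$ by definition, and $\sigma(u\omega_j)=\sigma(u)\omega_{j+1}$ by \eqref{eq-mu}.
So $\sigma$ is an automorphism of the dg algebra $B$.

\emph{The cohomology.}
As $n-1$ is even, for $u=(v,(v_l)_l)\in U$ we get
\[
\partial_{i,j}(u)=\Big(v,\ (v_l-[l=i]\,v)_l,\ -\sum_l\mu_{l,j}(v_l)\Big).
\]
So $\partial_{i,j}$ is injective on $U$. The image $\partial_{i,j}(U)$ lies in the kernel of the surjection
\[
B^n\to Z,\qquad (v,(w_l)_l,z)\mapsto \mu_{i,j}(v)+\sum_l\mu_{l,j}(w_l)+z,
\]
and it equals this kernel since the dimensions agree.
Dividing $B(i,j)$ by the acyclic subcomplex $U\oplus\partial_{i,j}(U)$ therefore leaves the complex
\[
F^0\xrightarrow{\partial_{i,j}}F^1\xrightarrow{\partial_{i,j}}\cdots\xrightarrow{\partial_{i,j}}F^{n-1}\xrightarrow{\mu_{i,j}\partial_{i,j}}Z.
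\]
By \eqref{eq-mu}, its cohomology in degrees less than $n$ is that of $F(i,j)$.
By \eqref{eq-rank} and \eqref{eq-mu}, its cohomology in degree $n$ has dimension $[i=j]$.
The claim now follows from Lemma \ref{lem-free}.
\end{proof}

\subsection{Prescribing the cohomology in degree zero}
The cohomology of a cyclic datum can be changed by tensoring with any finite dimensional dg algebra, and this keeps the complexes $E(i,j)$ with $i\not\equiv j$ acyclic.

\begin{proposition}\label{prop-A}
Let $A$ be a non-zero algebra, let $r\geq 2$, and let $n\geq3$ be odd.
There is an $r$-cyclic datum $(E,\sigma,\omega)$ with the following properties.
\begin{enumerate}[(1)]
\item $E^0$ is the full matrix algebra $\End_K(A)$.
\item $H^0$ is the subalgebra $A\subseteq E^0$ of left multiplications, and $H^m=0$ for $m\notin\{0,n,2n\}$.
\item The elements of $A$ are fixed by $\sigma$, are annihilated by $\partial$, and commute with all $\omega_j$.
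\item Every automorphism of $A$ extends to an automorphism of the dg algebra $E$ which fixes $\omega$ and commutes with $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Right multiplication gives an algebra homomorphism $A^{\op}\to\End_K(A)$.
Consider the Hochschild cochain complex
\[
\widetilde C:=\bigoplus_{m\geq0}\Hom_K\big((A^{\op})^{\otimes m},\End_K(A)\big).
\]
It is a dg algebra under the cup product, and its cohomology is $\Ext_A^*(A,A)=A$, concentrated in degree zero.
The quotient $C:=\widetilde C/\widetilde C^{>n}$ is a finite dimensional dg algebra with $C^0=\End_K(A)$, $H^0(C)=A$ and $H^m(C)=0$ for $m\notin\{0,n\}$.
Each automorphism of $A$ acts on $C$ by transport of structure, and this action extends the given one on $H^0(C)=A$.

Take $(B,\sigma,\omega)$ from Proposition \ref{prop-sphere}.
Let $E:=B\otimes C$ be the tensor product of dg algebras, with the usual sign rule. Equip it with the automorphism $\sigma\otimes\mathrm{id}$ and the Maurer-Cartan element $\omega\otimes1$.
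Then $E(i,j)=B(i,j)\otimes C$ as complexes.
By the K\"unneth formula, we obtain an $r$-cyclic datum satisfying (2).
Properties (1), (3) and (4) are clear from the construction.
\end{proof}

\section{Periodic modules from cyclic data}\label{sec-modules}

Throughout this section, $(E,\sigma,\omega)$ is an $r$-cyclic datum.

\subsection{The twisted algebra}\label{subsec-twist}
We first make the differential inner.
Let $S$ be the graded algebra obtained from $E$ by adjoining an element $x$ of degree one, subject to
\[
xa-(-1)^{|a|}ax=\partial a\quad(a\in E),\qquad x^2=0.
\]
The first relation defines an Ore extension of $E$, in which $x^2$ is central because $\partial^2=0$.
So $\{1,x\}$ is a basis of $S$ both as a left and as a right $E$-module.
Extend $\sigma$ to $S$ by $\sigma(x):=x$, and put
\[
\delta_j:=x+\omega_j\qquad(j\in\Z).
\]
Then $\sigma(\delta_j)=\delta_{j+1}$, $\delta_{j+r}=\delta_j$ and $\delta_j^2=\partial\omega_j+\omega_j^2=0$.
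Each $\{1,\delta_j\}$ is again a basis of $S$ over $E$ on both sides.
Consequently,
\begin{equation}\label{eq-ann}
\{b\in S\mid\delta_jb=0\}=\delta_jS=\delta_jE,\qquad\{b\in S\mid b\delta_j=0\}=S\delta_j=E\delta_j.
\end{equation}
For homogeneous $a\in E$ we have $\delta_ia-(-1)^{|a|}a\delta_j=\partial_{i,j}(a)$.
Multiplying by $\delta_j$ on the right, or by $\delta_i$ on the left, gives
\begin{equation}\label{eq-sandwich}
\delta_i\,a\,\delta_j=\partial_{i,j}(a)\,\delta_j=-(-1)^{|a|}\,\delta_i\,\partial_{i,j}(a).
\end{equation}

Let $R$ be the Zhang twist of $S$ by $\sigma$. This is the graded vector space $S$ with the associative product
\[
a*b:=\sigma^{|b|}(a)\,b.
\]
Its degree zero part is $E^0$.
Every graded automorphism of $S$ which commutes with $\sigma$ is also an automorphism of $R$.
For $b\in S^m$ we have
\begin{equation}\label{eq-star}
\delta_j*b=\delta_{j+m}\,b\qquad\text{and}\qquad b*\delta_j=\sigma(b)\,\delta_j.
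\end{equation}

\begin{lemma}\label{lem-exact}
For all $j\in\Z$, we have
\[
\{b\in R\mid\delta_j*b=0\}=\delta_{j+1}*R\quad\text{and}\quad\{b\in R\mid b*\delta_j=0\}=R*\delta_{j-1}.
\]
\end{lemma}

\begin{proof}
Let $b\in S^m$, and use \eqref{eq-ann} and \eqref{eq-star}.
We have $\delta_j*b=0$ precisely when $b$ lies in $\delta_{j+m}S^{m-1}=\delta_{j+1}*R^{m-1}$.
Also, $b*\delta_j=\sigma(b\,\delta_{j-1})$ vanishes precisely when $b$ lies in $S\delta_{j-1}=R*\delta_{j-1}$.
\end{proof}

In particular $\delta_j*\delta_{j+1}=0$, so we can form the following two unbounded complexes of vector spaces.
\begin{itemize}
\item The cochain complex $\X$ has $\X^i:=\delta_0*R$ for all $i$, and $\X^i\to\X^{i+1}$ is given by $y\mapsto y*\delta_{i+1}$.
\item The chain complex $\X'$ has $\X'_i:=R*\delta_0$ for all $i$, and $\X'_i\to\X'_{i-1}$ is given by $y\mapsto\delta_i*y$.
\end{itemize}

\begin{proposition}\label{prop-fold}
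For all $i\in\Z$, there are isomorphisms
\[
H^i(\X)\cong\Hb^{\,i}\quad\text{and}\quad H_i(\X')\cong\Hb^{\,-1-i}.
\]
Under the first one, an element $a\in H^0\subseteq\Hb^{\,0}$ corresponds to the class of $\delta_0*a$.
\end{proposition}

\begin{proof}
The degree $m+1$ part of $\delta_0*R$ is $\delta_mS^m=\delta_mE^m$.
We identify it with $E^m$ by $a\mapsto\sigma^m(\delta_0\,a)$.
By \eqref{eq-star} and \eqref{eq-sandwich},
\[
\sigma^m(\delta_0\,a)*\delta_{i+1}=\sigma^{m+1}(\delta_0\,a\,\delta_{i-m})=-(-1)^m\,\sigma^{m+1}\big(\delta_0\,\partial_{0,i-m}(a)\big).
\]
So the differential maps the summand $E^m$ of $\X^i$ to the summand $E^{m+1}$ of $\X^{i+1}$ by $\pm\partial_{0,i-m}$.
It preserves the integer $s=i-m$. Hence, up to signs, $\X$ is the direct sum of the shifted complexes $E(0,s)[-s]$ for $s\in\Z$, and
\[
H^i(\X)\cong\bigoplus_mH^m(E(0,i-m)).
\]
The summand indexed by $m$ is $H^m$ if $m\equiv i$ modulo $r$, and it is zero otherwise.
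This proves the first isomorphism. The last assertion is the case $m=i=0$ of our identification.

Similarly, we identify $R*\delta_0=E\delta_0$ with $E$.
For $a\in E^m$, we have
\[
\delta_i*(a\,\delta_0)=\delta_{i+m+1}\,a\,\delta_0=\partial_{i+m+1,0}(a)\,\delta_0.
\]
This time the differential preserves $i+m+1$, and we obtain
\[
H_i(\X')\cong\bigoplus_mH^m(E(i+m+1,0))=\Hb^{\,-1-i}.\qedhere
\]
\end{proof}

\subsection{Passing to a self-injective algebra}\label{subsec-trivext}
The product of $S$ will not be used again, so \emph{from now on we write the product of $R$ by juxtaposition}.

Fix an integer $t$ and an automorphism $\theta$ of $R$ with $\theta(\delta_j)=\delta_{j+t}$ for all $j$.
Make $DR$ an $R$-bimodule by
\[
(a\,g\,b)(u):=g\big(\theta(b)\,u\,a\big)\qquad(a,b,u\in R,\ g\in DR),
\]
and let $\Lambda:=R\oplus DR$ be the split square-zero extension.
The ideal $R^{>0}\oplus DR$ of $\Lambda$ is nilpotent, with quotient $E^0$. In particular, all $\delta_j$ lie in $\rad\Lambda$.

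Define $\lambda:\Lambda\to K$ by $\lambda(a+g):=g(1)$.
Then
\[
\lambda\big((a+g)(a'+g')\big)=g'(a)+g(\theta(a'))
\]
is a non-degenerate bilinear form. So $\Lambda$ is self-injective, and it is symmetric if $\theta=\mathrm{id}$.
We also have $\lambda(va)=\lambda(\theta(a)v)$ for $a\in R$ and $v\in\Lambda$.
Therefore the isomorphism of right modules $\iota:\Lambda\to D\Lambda$ given by $\iota(v)(w):=\lambda(vw)$ satisfies
\begin{equation}\label{eq-nakayama}
a\,\iota(v)=\iota(\theta(a)v)\qquad(a\in R,\ v\in\Lambda).
\end{equation}

Consider the right ideals
\[
Y_j:=\delta_j\Lambda\quad(j\in\Z),\qquad Y:=Y_0.
\]
They are non-zero. They have no non-zero projective summands, since such a summand would be an injective submodule of $\Lambda$ contained in $\rad\Lambda$.

\begin{theorem}\label{thm-ext}
In the above setting, the following hold.
\begin{enumerate}[(1)]
\item Let $f\in R$ be an idempotent which commutes with all $\delta_j$. Then
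\[
\Omega(fY_j)\cong fY_{j+1}\quad\text{and}\quad\tau(fY_j)\cong\theta(f)Y_{j+t+2}.
\]
\item For $i>0$, we have $\Ext^i_\Lambda(Y,Y)\cong\Hb^{\,i}\oplus D\Hb^{\,-1-t-i}$.
\item We have $\uEnd_\Lambda(Y)\cong\Hb^{\,0}\oplus D\Hb^{\,-1-t}$ as vector spaces. Here $a\in H^0$ corresponds to the class of the endomorphism which sends $\delta_0$ to $\delta_0a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the complex of right $\Lambda$-modules with $T_j:=\Lambda$ for all $j\in\Z$, in which $T_j\to T_{j-1}$ is left multiplication by $\delta_j$.
Left multiplication by $\delta_j$ preserves the decomposition $\Lambda=R\oplus DR$, and on $DR$ it is dual to right multiplication by $\delta_j$ on $R$.
So the two equalities of Lemma \ref{lem-exact} show that $T$ is exact.

(1) The direct summand $fT$ of $T$ is exact as well, and its differentials have their images in the radical.
So
\[
\cdots\to f\Lambda\xrightarrow{\delta_{j+2}}f\Lambda\xrightarrow{\delta_{j+1}}f\Lambda\xrightarrow{\delta_j}fY_j\to0
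\]
is a minimal projective resolution, and $\Omega(fY_j)\cong fY_{j+1}$.
Applying $\nu$, we see that $\tau(fY_j)$ is the kernel of left multiplication by $\delta_{j+1}$ on $fD\Lambda$.
By \eqref{eq-nakayama}, it is isomorphic to the kernel of left multiplication by $\delta_{j+t+1}$ on $\theta(f)\Lambda$.
Since $\theta(f)$ also commutes with all $\delta_j$, this kernel is $\theta(f)Y_{j+t+2}$.

(2), (3) The complex $\Hom_\Lambda(T,Y)$ has $Y$ in every degree, and its differential from degree $i$ to degree $i+1$ is right multiplication by $\delta_{i+1}$.
Its cohomology in a degree $i>0$ is $\Ext^i_\Lambda(Y,Y)$.
Evaluation at $\delta_0$ identifies $\End_\Lambda(Y)$ with $\{y\in Y\mid y\delta_1=0\}$.
An endomorphism factors through a projective module if and only if it extends along $Y\subseteq\Lambda$, that is, if and only if its value at $\delta_0$ lies in $Y\delta_0$.
So the cohomology in degree zero is $\uEnd_\Lambda(Y)$.

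As a right $R$-module, $Y=\delta_0R\oplus\delta_0(DR)$, and $\Hom_\Lambda(T,Y)$ decomposes accordingly.
The first summand is the complex $\X$.
For the second one, note that
\[
D(R\delta_0)\to DR,\qquad h\mapsto\big(u\mapsto h(u\delta_0)\big)
\]
is injective with image $\delta_0(DR)$.
Under this map, right multiplication by $\delta_{i+1}$ on $\delta_0(DR)$ is dual to left multiplication by $\theta(\delta_{i+1})=\delta_{i+t+1}$ on $R\delta_0$.
So the cohomology of the second summand in degree $i$ is $DH_{i+t}(\X')$.
Both claims now follow from Proposition \ref{prop-fold}.
\end{proof}

\section{Minimal Auslander-Gorenstein algebras with local base algebra}\label{sec-main}

It remains to choose the parameters so that the cohomology in positive degrees folds into harmless residue classes.

\subsection{Algebras with two simple modules}

\begin{proof}[Proof of Theorem \ref{second main}]
Put $r:=d+1$ and $n:=2r-1$, and take the $r$-cyclic datum of Proposition \ref{prop-sphere}.
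Since $n\equiv-1$ modulo $r$, we have $\Hb^{\,i}=0$ unless $i\equiv0$ or $i\equiv-1$.
Form $\Lambda$ and $Y$ as in Subsection \ref{subsec-trivext}, with $\theta=\mathrm{id}$ and $t=0$.
Then $\Lambda$ is symmetric, and it is local because $B^0=K$.
The module $Y$ is cyclic, hence indecomposable, and it is not projective.

The set of residues $\{0,-1\}$ is stable under $i\mapsto-1-i$.
So Theorem \ref{thm-ext}(2) gives $\Ext_\Lambda^i(Y,Y)=0$ for $0<i<d$.
Theorem \ref{thm-ext}(1) with $f=1$ gives
\[
\Omega^{d+1}Y\cong Y_{d+1}=Y\quad\text{and}\quad\tau_dY\cong\tau Y_{d-1}\cong Y_{d+1}=Y.
\]
By Proposition \ref{prop-IS}, the algebra $\End_\Lambda(\Lambda\oplus Y)$ is $d$-Auslander-Gorenstein.
It is gendo-symmetric by definition. It has two simple modules since $\Lambda$ and $Y$ are indecomposable and non-isomorphic.
\end{proof}

These algebras have finite dominant dimension, so they are not self-injective. Letting $d$ grow proves Corollary \ref{cor-Yamagata}.

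\subsection{Arbitrary stable endomorphism algebras}
For $t=0$, the folded cohomology in degree $-1$ contributes to the stable endomorphism algebra.
To obtain exactly $A$, we use a longer period and a non-trivial twist $\theta$.

\begin{theorem}\label{thm-module}
Let $A$ be a non-zero algebra, $\varphi$ an automorphism of $A$, and $d\geq1$.
There are a local self-injective algebra $L$ with $L/\rad L=K$, an $L$-module $Y$ without non-zero projective summands, and an algebra homomorphism $A\to\End_L(Y)$ such that the following hold.
\begin{enumerate}[(1)]
\item The induced map $A\to\uEnd_L(Y)$ is an isomorphism.
\item $\Ext^i_L(Y,Y)=0$ for $0<i<d$.
\item $\tau_d(fY)\cong\varphi(f)Y$ for each idempotent $f\in A$. In particular, $\tau_dY\cong Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r:=d+3$ and $n:=2r-1$, and take the $r$-cyclic datum of Proposition \ref{prop-A}.
Modulo $r$, we have $n\equiv d+2$ and $2n\equiv d+1$. Hence
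\begin{equation}\label{eq-gap}
\Hb^{\,0}=H^0=A\qquad\text{and}\qquad\Hb^{\,i}=0\ \text{ for }1\leq i\leq d.
\end{equation}
Extend $\varphi$ to $E$ by Proposition \ref{prop-A}(4), and then to $S$ by fixing $x$.
The result commutes with $\sigma$, so it is an automorphism of $R$, and it fixes all $\delta_j$.
Form $\Lambda$ and $Y$ as in Subsection \ref{subsec-trivext}, with
\[
t:=-d-1\quad\text{and}\quad\theta:=\sigma^t\varphi.
\]

By Proposition \ref{prop-A}(3), the subalgebra $A\subseteq E^0$ commutes with all $\delta_j$ in $R$, and $\theta$ restricts to $\varphi$ on $A$.
So left multiplication defines an algebra homomorphism $A\to\End_\Lambda(Y)$, under which $a$ sends $\delta_0$ to $\delta_0a$.
Now $-1-t=d$, and $\Hb^{\,d}=0$ by \eqref{eq-gap}. Thus Theorem \ref{thm-ext}(3) says that $A\to\uEnd_\Lambda(Y)$ is bijective.
For $0<i<d$, Theorem \ref{thm-ext}(2) and \eqref{eq-gap} give
\[
\Ext^i_\Lambda(Y,Y)\cong\Hb^{\,i}\oplus D\Hb^{\,d-i}=0.
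\]
For an idempotent $f\in A$, Theorem \ref{thm-ext}(1) gives
\[
\tau_d(fY)\cong\tau(fY_{d-1})\cong\varphi(f)Y_{d+1+t}=\varphi(f)Y.
\]

Finally, $\Lambda/\rad\Lambda=E^0$ is a full matrix algebra over $K$.
So $\Lambda$ is Morita equivalent to a local self-injective algebra $L$ with residue field $K$. We transport $Y$ along this equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first main}]
Take $L$ and $Y$ from Theorem \ref{thm-module} with $\varphi=\mathrm{id}$. Let $\Gamma:=\End_L(L\oplus Y)$, and let $e$ be the projection onto $L$.
Then $e$ is primitive since $L$ is local.
The algebra $\Gamma$ is ring-indecomposable, since $L$ has a non-zero map to every indecomposable summand of $Y$.
The remaining claims follow from Proposition \ref{prop-IS}.
\end{proof}

\subsection{Further remarks}\label{subsec-remarks}
Taking $A=K^s$ in Theorem \ref{thm-module} shows that the permutation induced by $\tau_d$ is subject to no restriction either.

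\begin{corollary}
Let $d,s\geq1$, and let $\pi$ be a permutation of $\{1,\dots,s\}$.
There are a local self-injective algebra $L$ and a basic $d$-precluster-tilting module $L\oplus N_1\oplus\cdots\oplus N_s$ with all $N_i$ indecomposable and $\tau_dN_i\cong N_{\pi(i)}$.
\end{corollary}

\begin{proof}
Let $\varphi$ permute the primitive idempotents $f_1,\dots,f_s$ of $K^s$ according to $\pi$, and put $N_i:=f_iY$.
As $Y$ has no non-zero projective summands and $\uEnd_L(Y)=K^s$, the modules $N_i$ are indecomposable and pairwise non-isomorphic.
\end{proof}

Theorem \ref{first main} becomes false if one asks for a higher Auslander algebra.
Indeed, suppose that $K$ is algebraically closed and $\Gamma/\Gamma e\Gamma\cong K[y]/(y^2)$.
Then some simple $\Gamma$-module has a non-split self-extension, so $\Gamma$ has infinite global dimension by the no loops theorem \cite{Igu}.
The same argument applies to the algebras constructed for Theorem \ref{second main}, for which $\uEnd_\Lambda(Y)$ is local of dimension two by Theorem \ref{thm-ext}(3).

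Two questions are therefore left open.
We do not know whether the global dimension of a higher Auslander algebra is bounded in terms of its number of simple modules.
Also, our base algebras depend on $d$, and we do not know whether a single self-injective algebra can have non-projective $d$-precluster-tilting modules for infinitely many $d$.

\begin{thebibliography}{CIM2}

\bibitem[CIM1]{CIM1}
{\sc A. Chan, O. Iyama, R. Marczinzik},
`Auslander-Gorenstein algebras from Serre-formal algebras via replication',
{\it Adv. Math.} 345 (2019), 222--262. arXiv:1707.03996

\bibitem[CIM2]{CIM2}
{\sc A. Chan, O. Iyama, R. Marczinzik},
`Fractionally Calabi-Yau algebras and cluster tilting', preprint. arXiv:2604.19582

\bibitem[CK]{CK}
{\sc H. Chen, S. Koenig},
`Ortho-symmetric modules, Gorenstein algebras, and derived equivalences',
{\it Int. Math. Res. Not.} (2016), no. 22, 6979--7037.

\bibitem[EM]{EM}
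{\sc H. Enomoto, R. Marczinzik},
`On the homological conjectures for Artin algebras', preprint. arXiv:2609.19172

\bibitem[FK]{FK}
{\sc M. Fang, S. Koenig},
`Gendo-symmetric algebras, canonical comultiplication, bar cocomplex and dominant dimension',
{\it Trans. Amer. Math. Soc.} 368 (2016), 5037--5055.

\bibitem[GP]{GP}
{\sc V. Gasharov, I. Peeva},
`Boundedness versus periodicity over commutative local rings',
{\it Trans. Amer. Math. Soc.} 320 (1990), 569--580.

\bibitem[Ger]{Ger}
{\sc S. M. Gersten},
`A product formula for Wall's obstruction',
{\it Amer. J. Math.} 88 (1966), 337--346.

\bibitem[Igu]{Igu}
{\sc K. Igusa},
`Notes on the no loops conjecture',
{\it J. Pure Appl. Algebra} 69 (1990), 161--176.

\bibitem[IS]{IS}
{\sc O. Iyama, {\O}. Solberg},
`Auslander-Gorenstein algebras and precluster tilting',
{\it Adv. Math.} 326 (2018), 200--240. arXiv:1608.04179

\bibitem[Mar1]{Mar1}
{\sc R. Marczinzik},
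`Upper bounds for the dominant dimension of Nakayama and related algebras'. arXiv:1605.09634

\bibitem[Mar2]{Mar2}
{\sc R. Marczinzik},
`Upper bounds for dominant dimensions of gendo-symmetric algebras'. arXiv:1609.00588

\bibitem[MO]{MO}
{\sc R. Marczinzik, D. Owens},
`Cluster tilting modules for local algebras', preprint. arXiv:2505.12915

\bibitem[Mue]{Mue}
{\sc B. J. M\"uller},
`The classification of algebras by dominant dimension',
{\it Canad. J. Math.} 20 (1968), 398--409.

\bibitem[OAI]{OAI}
{\sc OpenAI},
`A counterexample to Tachikawa's second conjecture', preprint (2026). \url{https://github.com/openai/math}

\bibitem[Sch]{Sch}
{\sc R. Schulz},
`Boundedness and periodicity of modules over QF rings',
{\it J. Algebra} 101 (1986), 450--469.

\bibitem[Wal]{Wal}
{\sc C. T. C. Wall},
`Finiteness conditions for CW-complexes',
{\it Ann. of Math.} 81 (1965), 56--69.

\bibitem[Yam]{Yam}
{\sc K. Yamagata},
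`Frobenius algebras',
{\it Handbook of algebra}, Vol. 1, 841--887, North-Holland, Amsterdam, 1996.

\bibitem[Zha]{Zha}
{\sc J. J. Zhang},
`Twisted graded algebras and equivalences of graded categories',
{\it Proc. London Math. Soc.} 72 (1996), 281--311.

\end{thebibliography}
\end{document}
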